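# Error analysis and exact simulation of stiff stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous time Markov chain models of reaction networks whose rate constants range over arbitrarily many orders of magnitude. We show that the cost of simulation can be bounded in terms of a condition number $\Gamma$ of the rate equation, with only polylogarithmic dependence on the stiffness. For a fixed mass action network in the classical scaling, with all reactants abundant at time $T$, we sample the state at time $T$ exactly. The expected cost is polynomial in $\Gamma$ and in the number of digits of the volume, the rate constants and $T$. We prove that $\Gamma$ is bounded independently of the fast rates when the fast reactions are complex balanced and the concentrations stay bounded and bounded away from zero, whatever the number of time scales. The same holds under the hypotheses of Tikhonov's theorem. The analysis also bounds the strong error of the rate equation and the total variation error of the linear noise approximation, with logarithmic losses in the stiffness. Without a hypothesis of this kind, the simulation problem is PSPACE-hard.

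## 1. Introduction

This paper concerns stochastically modeled reaction networks in which some reactions are much faster than others. In such *stiff* systems almost all reaction events cancel one another, yet they determine the cost of both exact simulation and tau-leaping.

We have two aims. The first is to carry out an error analysis in a scaling that leaves the rate constants unrestricted. For this we replace the Lipschitz constant of the rate equation by a condition number $\Gamma$, and we bound $\Gamma$ independently of the fast rates for two large classes of networks. The second is to show that stiffness then costs almost nothing. Our main result, Theorem 6.1, is an exact algorithm whose expected running time is polynomial in $\Gamma$ and in the number of digits of the input. It needs no separation of time scales and no reduced model. The result is one of complexity: the degree of the polynomial depends on the network, and we make no claim about practical running times.

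### 1.1. The basic model

Fix a network with $d$ species and $K$ reactions. Reaction $k$ has source complex $y_k\in\mathbb Z^d_{\ge0}$, reaction vector $\nu_k\in\mathbb Z^d$ and rate constant $\kappa_k>0$. For an integer volume $V\ge1$, put
$$\lambda_k(z)=z^{y_k},\qquad \lambda^V_k(z)=\prod_{i=1}^d\prod_{0\le j<y_{ki}}(z_i-j/V).$$
The vector of abundances divided by $V$ satisfies
$$X(t)=x_0+\frac1V\sum_kY_k\Big(V\kappa_k\int_0^t\lambda_k^V(X(s))\,ds\Big)\nu_k,$$
where $Vx_0\in\mathbb Z^d_{\ge0}$ and the $Y_k$ are independent unit Poisson processes. Its generator is
$$\mathcal Af(z)=\sum_kV\kappa_k\lambda_k^V(z)\big(f(z+\nu_k/V)-f(z)\big).$$
The rate equation is
$$\dot x=F(x)=\sum_k\kappa_k\lambda_k(x)\nu_k,\qquad x(0)=x_0.$$
The system is stiff on $[0,T]$ when $\kappa_{\max}T\gg1$, where $\kappa_{\max}=\max_k\kappa_k$.

### 1.2. Numerical methods

Gillespie's algorithm [11] generates each of the roughly $V\kappa_{\max}T$ events. The batching method of Berenbrink et al. [5], extended to reaction networks by Petrack and Doty [21], is exact and saves a factor of up to $\sqrt V$. Its cost remains linear in $\kappa_{\max}T$. Exponentiating the generator by repeated squaring depends only polylogarithmically on $\kappa_{\max}T$, but costs a power of $V$.

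Explicit tau-leaping [12] is stable only for steps of order $1/\kappa_{\max}$. Implicit tau-leaping [22] allows longer steps but damps the fast fluctuations, and implicit schemes can miss the effective dynamics of nonlinear systems [18]. The slow-scale and nested algorithms [6, 9] average over the fast reactions. They require separated time scales, carry a bias, and generate the slow events one at a time.

### 1.3. Previous error analyses

Anderson, Ganguly and Kurtz [1] analyzed Euler and midpoint tau-leaping as $V\to\infty$ with the rate constants fixed. They identified large rate constants and multiple scales as cases outside their analysis. Their constants, like those in the limit theorems of Kurtz [17], come from Gronwall's inequality and grow exponentially with $\kappa_{\max}T$. The complexity comparison in [2] also fixes the rate constants. The weak error bounds of [3] allow several scales but deteriorate with the fastest time scale.

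Stiff systems have been treated by limit theorems along prescribed separations of scales [15, 16], and by the slow-scale linear noise approximation [24]. Our estimates are nonasymptotic and require no separation of scales. To our knowledge, no earlier method for nonlinear networks has a proven cost that is polylogarithmic in both the stiffness and the volume.

Several of our tools have well-known sources. The condition number is a version of the control coefficients of metabolic control analysis [14]. The series in Section 4 is a form of van Kampen's system size expansion [25], estimated on shrinking complex domains as in [20]. Analyticity in time comes from Angenent's parameter trick [4]. Sampling from a sparse Fourier transform appears in [8], and lazy refinement of an approximate sampler is standard [7].

### 1.4. Paper outline

Section 2 defines the condition number and bounds it for two classes of stiff networks. Section 3 gives the strong error analysis. Section 4 gives the weak analysis and an algorithm for moments. Section 5 shows that the law of $X(T)$ is smooth and bounds the error of the linear noise approximation. Section 6 contains the exact algorithm, and Section 7 gives examples.

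## 2. Assumptions on the model

### 2.1. The condition number

Let $\Psi(t,s)$ solve $\partial_t\Psi=DF(x(t))\Psi$ with $\Psi(s,s)=I$.

**Definition 2.1.** Let $\Gamma\ge2$ be an integer. The data $(x_0,\kappa,T)$ are *$\Gamma$-conditioned* if $x$ exists on $[0,T]$ and, for $0\le s\le t\le T$,
$$|x(t)|\le\Gamma,\qquad|\Psi(t,s)|\le\Gamma,\qquad\sum_k\kappa_k\int_0^t|\Psi(t,u)\nu_k|\,du\le\Gamma.\tag{2.1}$$
They are *nondegenerate* if also $\lambda_k(x(T))\ge1/\Gamma$ for every $k$.

Replacing $\kappa_k$ by $\kappa_k(1+\epsilon_k(u))$ changes $x(t)$, to first order, by
$$\sum_k\kappa_k\int_0^t\Psi(t,u)\nu_k\,\lambda_k(x(u))\,\epsilon_k(u)\,du.$$
The last inequality in (2.1) therefore says that small *relative* changes in the rates have a small effect. A stable fast reaction has a large $\kappa_k$, but $\Psi(t,u)\nu_k$ decays correspondingly quickly.

All species are measured on the single scale $V$. Concentrations may vanish initially, but our sampling theorem is not useful when a reactant is much scarcer than $V$ at time $T$.

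### 2.2. Redefining the kinetics

Much as in [1], we switch off all reactions outside a bounded region, here at the states with $|X|>2\Gamma$. If the network conserves mass, this changes nothing once $\Gamma$ is enlarged by a constant factor. In general, Theorem 3.2 bounds the probability that the cutoff is reached.

Put
$$L=\log\Big(\Gamma V\Big(2+T\sum_k\kappa_k\Big)\Big).$$
The letters $C$ and $c$ denote positive constants that depend only on the vectors $y_k,\nu_k$ and may change from line to line. In a hypothesis, $C$ is understood to be sufficiently large. We use only two properties of the modified chain.

(i) It has at most $(\Gamma V)^C$ states, all of norm at most $\Gamma^C$, and its total jump rate is at most $e^{CL}/T$.

(ii) Its generator is $\mathcal A$ at all states within distance $1$ of the curve $x$.

Our algorithms receive $V$, rational data $(x_0,\kappa,T)$ and a valid $\Gamma$. We write $\ell$ for the number of binary digits in $(V,x_0,\kappa,T)$, so that $L\le C(\ell+\log\Gamma)$. Time is counted in bit operations, and randomness comes from fair bits.

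**Lemma 2.2.** *The law of $X(T)$ can be computed to $b$ binary digits in time polynomial in $\Gamma$, $V$, $\ell$ and $b$.*

*Proof.* Let $Q$ be the generator matrix and $j=\lceil C(L+b)\rceil$. The stochastic matrix $(I+2^{-j}TQ)^{2^j}$ differs from $e^{TQ}$ by at most $2^{-j}\|TQ\|^2$ in the maximum row sum norm. It is computed by $j$ squarings, and $Cj$ digits of working precision suffice. ∎

### 2.3. Well-conditioned networks

Nonnegative rate constants $\kappa^f_k$ are *complex balanced* at $x^*\in\mathbb R^d_{>0}$ if, for every complex $y$,
$$\sum_{k:\,y_k=y}\kappa_k^f\lambda_k(x^*)=\sum_{k:\,y_k+\nu_k=y}\kappa_k^f\lambda_k(x^*).$$
This includes every set of reversible reactions that satisfies detailed balance [13].

**Theorem 2.3.** *Let $\kappa=\kappa^f+\kappa^s$, where both terms are nonnegative and $\kappa^f$ is complex balanced at some $x^*\in[1/R,R]^d$. Suppose that $x(t)\in[1/R,R]^d$ for $t\le T$. Then the data are $\Gamma$-conditioned and nondegenerate for some*
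$$\Gamma\le\exp\Big(C_R\Big(1+T\sum_k\kappa_k^s\Big)\Big),$$
*where $C_R$ depends only on the network and $R$. In particular, the bound does not depend on $\kappa^f$.*

*Proof.* In this proof constants may depend on $R$. We use the following observation twice. Let $J\le K$, and suppose that nonnegative Lipschitz functions $U_1,\dots,U_J$ satisfy
$$\dot U_j\le-ca_jU_j+C\sqrt{U_j}\Big(\sum_{i>j}a_i\sqrt{U_i}+g\Big)\tag{2.2}$$
with constants $a_j>0$ and a function $g\ge0$. Then
$$\sum_ja_j\int\sqrt{U_j}\le C\Big(\sum_j\sqrt{U_j(0)}+\int g\Big).\tag{2.3}$$
To see this, divide (2.2) by $\sqrt{U_j+\epsilon}$, integrate, let $\epsilon\to0$, and use downward induction on $j$.

The fluxes $\kappa_k^f\lambda_k(x^*)$ form a circulation on the graph of complexes. Decompose it into cycles $\mathcal C_1,\dots,\mathcal C_J$ with weights $a_1\ge\dots\ge a_J>0$, where $J\le K$. With $\mu(x)=\log(x/x^*)$,
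$$F=\sum_ja_jF_j+F^s,\qquad F_j=\sum_{k\in\mathcal C_j}e^{y_k\cdot\mu}\nu_k,$$
where $F^s$ is the contribution of $\kappa^s$. Let $E_j$ be the span of the reaction vectors of $\mathcal C_j$, and let $H_j=E_1+\dots+E_j$. Write $P_j$ and $Q_j$ for the orthogonal projections onto $E_j$ and $H_j$. Telescoping around the cycle gives
$$|F_j|\le C|P_j\mu|,\qquad \mu\cdot F_j=-\sum_{k\in\mathcal C_j}e^{y_k\cdot\mu}\big(e^{\nu_k\cdot\mu}-1-\nu_k\cdot\mu\big)\le-c|P_j\mu|^2.\tag{2.4}$$

*The trajectory has bounded length.* Let
$$\Phi(x)=\sum_i\big(x_i\mu_i(x)-x_i+x_i^*\big),$$
so that $\nabla\Phi=\mu$. The minimizer $\pi_j(x)$ of $\Phi$ on $(x+H_j)\cap\mathbb R^d_{\ge0}$ is positive and is characterized by $\mu(\pi_j(x))\perp H_j$ [13]. By the implicit function theorem it is smooth in $(x,x^*)$, so it ranges over a compact subset of $\mathbb R^d_{>0}$.

Put $U_j=\Phi(x)-\Phi(\pi_j(x))$. Then $\nabla U_j=\mu(x)-\mu(\pi_j(x))$. Uniform convexity shows that $\sqrt{U_j}$, $|\nabla U_j|$ and $|Q_j\mu|$ are all comparable to $|x-\pi_j(x)|$. For $i\le j$ we have $\nabla U_j\cdot F_i=\mu\cdot F_i$, and
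$$\sum_{i\le j}a_i|P_i\mu|^2\ge ca_j|Q_j\mu|^2.$$
Hence (2.4) gives (2.2) with $g=\sum_k\kappa_k^s$. By (2.3), the function
$$\psi(t)=\sum_ja_j|P_j\mu(x(t))|+\sum_k\kappa_k^s$$
satisfies $\int_0^T\psi\le C(1+T\sum_k\kappa^s_k)$. Also $|\dot x|\le C\psi$.

*The linearization.* Fix $t$ and a unit vector $p_0$, and let $p(s)=\Psi(t,s)^Tp_0$. For the rest of the proof a dot means $-d/ds$, so that $\dot p=DF(x(s))^Tp$. Choose a complex $y^j$ on each cycle and put
$$D=\operatorname{diag}(x),\qquad B_j=\sum_{k\in\mathcal C_j}y_k\nu_k^T=\sum_{k\in\mathcal C_j}(y_k-y^j)\nu_k^T.$$
Then $B_j=P_jB_jP_j$ and $p\cdot B_jp=-\frac12\sum_{k\in\mathcal C_j}(\nu_k\cdot p)^2$. Since $e^{y_k\cdot\mu}=e^{y^j\cdot\mu}+O(|P_j\mu|)$ for $k\in\mathcal C_j$,
$$D\dot p=\sum_ja_je^{y^j\cdot\mu}B_jp+O(\psi|p|).$$
The derivative of $p\cdot Dp$ is therefore at most $C\psi|p|^2$, and so $\sup|p|\le C\exp(C\int\psi)$.

Now redefine
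$$U_j=\min_{q\perp H_j}(p-q)\cdot D(p-q),$$
which is comparable to $|Q_jp|^2$. At the minimizing $q$ we have $(p-q)\cdot B_ip=p\cdot B_ip$ for $i\le j$. Thus (2.2) holds again, now with $g=\psi|p|$, and
$$\sum_ja_j\int_0^t|P_jp|\,ds\le C\Big(1+\int\psi\Big)\sup|p|.$$
Finally, $\sum_k\kappa_k|\nu_k\cdot p|\le C\sum_ja_j|P_jp|+C\psi|p|$. Letting $p_0$ run over a basis gives (2.1). Nondegeneracy is immediate. ∎

Complex balance is not needed when there are two time scales and the fast subsystem is stable. Suppose that the fast rate constants are fixed multiples of $1/\varepsilon$ and the others are fixed, so that $F=\varepsilon^{-1}F^f+F^s$. Let $H$ be the span of the fast reaction vectors.

**Theorem 2.4.** *Let $\bar x$ be a $C^1$ curve on $[0,T]$ with $F^f(\bar x)=0$, $\dot{\bar x}-F^s(\bar x)\in H$ and $\lambda_k(\bar x(T))>0$ for all $k$. Suppose that all eigenvalues of $M(t)=DF^f(\bar x(t))|_H$ have negative real part, and that the solution of $\dot z=F^f(z)$ from $x_0$ converges to $\bar x(0)$. Then there is a $\Gamma$ such that the data are $\Gamma$-conditioned and nondegenerate for all small $\varepsilon$.*

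*Proof.* Here constants may depend on everything but $\varepsilon$. Under these hypotheses, the Tikhonov–Vasil'eva theorem [26] gives $|x(t)-\bar x(t)|\le C(\varepsilon+e^{-ct/\varepsilon})$. The Flatto–Levinson lemma [10] bounds the fundamental matrix of $\varepsilon^{-1}M(t)$ by $Ce^{-c(t-s)/\varepsilon}$.

Write a solution of the linearized equation as $(u,v)\in H\times H^\perp$. The block of $DF(x(t))$ from $H$ to $H$ differs from $\varepsilon^{-1}M(t)$ by a matrix whose norm has bounded integral. Its fundamental matrix therefore obeys a bound of the same form. Since $DF^f$ has range in $H$,
$$|u(t)|\le Ce^{-c(t-s)/\varepsilon}|u(s)|+C\sup_{[s,t]}|v|,\qquad|\dot v|\le C(|u|+|v|).$$
Gronwall's inequality gives $\sup|v|\le C(|v(s)|+\varepsilon|u(s)|)$. Hence $\Psi$ is bounded, and $|\Psi(t,s)\nu_k|\le C(e^{-c(t-s)/\varepsilon}+\varepsilon)$ for fast $k$. This proves (2.1), and $x(T)\to\bar x(T)$ gives nondegeneracy. ∎

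## 3. Strong error analysis

Throughout Sections 3–6 the data are $\Gamma$-conditioned. Replacing $\kappa$ by $T\kappa$, we take $T=1$.

### 3.1. Preliminaries

We first show that (2.1) survives relative perturbations of the rates. Fix $r=\Gamma^{-C}$ so small that
$$|(1+\theta)\nabla\lambda_k(z)-\nabla\lambda_k(x(t))|\le\frac1{2\Gamma}\tag{3.1}$$
for all complex $\theta$ and $z$ with $|\theta|\le r$ and $|z-x(t)|\le r$. Let $\varphi_t$ be the flow of $(1+\theta)F$ on $\mathbb C^d$.

**Lemma 3.1.** *There is a kernel $S(t,s)\ge0$ with $\int_0^tS(t,s)\,ds\le2\Gamma$ such that the following holds for $|\theta|\le r$. If the trajectories started from $z$ and $z'$ at time $s$ stay within $r$ of $x$ until time $t$, then*
$$|\varphi_{t-s}(z)-\varphi_{t-s}(z')|\le2\Gamma|z-z'|,\tag{3.2}$$
$$|\varphi_{t-s}(z)-x(t)|\le2\Gamma|z-x(s)|+\Gamma^C|\theta|,\tag{3.3}$$
$$\sum_k\kappa_k|D\varphi_{t-s}(z)\nu_k|\le S(t,s).\tag{3.4}$$
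*In addition,*
$$|\dot x(t)|\le\Gamma^C/t.\tag{3.5}$$

*Proof.* Put $S_0(t,s)=\sum_k\kappa_k|\Psi(t,s)\nu_k|$. Let $\tilde\Psi$ be the fundamental matrix of $DF(x(t))+\sum_k\kappa_k\nu_kg_k(t)^T$, where $|g_k|\le1/(2\Gamma)$. Variation of constants gives
$$|\tilde\Psi(t,s)v|\le|\Psi(t,s)v|+\frac1{2\Gamma}\int_s^tS_0(t,u)|\tilde\Psi(u,s)v|\,du.$$
Hence $|\tilde\Psi|\le2\Gamma$. Iterating the inequality also gives
$$\sum_k\kappa_k|\tilde\Psi(t,s)\nu_k|\le S(t,s):=\sum_{n\ge0}(2\Gamma)^{-n}S_0^{*(n+1)}(t,s),$$
where $*$ denotes composition of Volterra kernels. By (2.1), $\int_0^tS(t,s)\,ds\le2\Gamma$.

By (3.1), both $D\varphi$ and the difference of two trajectories solve linear equations of this form. This proves (3.2) and (3.4). The difference in (3.3) solves such an equation with the forcing term $\theta\sum_k\kappa_k\lambda_k(x)\nu_k$, which proves (3.3).

Finally, $\Psi(t,s)F(x(s))=\dot x(t)$ for all $s\le t$. Integrating over $s$ and using (2.1) gives (3.5). ∎

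### 3.2. Bounds on the strong error

Let $\Delta=\sup_{t\le1}|X(t)-x(t)|$.

**Theorem 3.2.** *For all $\rho>0$ and $u\ge0$,*
$$P(\Delta\ge\rho)\le\exp(CL-\Gamma^{-C}V\rho^2),\qquad \mathbb E\,e^{uV\Delta}\le\exp(CL+\Gamma^CVu^2).\tag{3.6}$$
*In particular, $\mathbb E\Delta\le\Gamma^C\sqrt{L/V}$.*

*Proof.* The other assertions follow from the tail bound by integration. The tail bound is trivial when $V\rho^2\le\Gamma^C$, and $\Delta\le\Gamma^C$ always. After adjusting constants we may therefore assume that $\Gamma^CV^{-1/2}\le\rho\le\Gamma^{-C}$.

Let $\tau$ be the first time at which $|X-x|\ge\rho$. Let $M_k$ be the compensated counting process of reaction $k$, stopped at $\tau$. For $t\le\tau$,
$$X(t)-x(t)=\Xi(t)+\sum_k\kappa_k\int_0^t\Psi(t,s)\nu_kR_k(s)\,ds,\tag{3.7}$$
where
$$\Xi(t)=\frac1V\sum_k\int_0^t\Psi(t,s)\nu_k\,dM_k(s),\qquad R_k=\lambda_k^V(X)-\lambda_k(x)-\nabla\lambda_k(x)\cdot(X-x).$$
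Before $\tau$ we have $|R_k|\le\Gamma^C\rho^2$. By (2.1), the last term in (3.7) is at most $\Gamma^C\rho^2\le\rho/2$. Thus $\tau\le1$ implies $\sup_t|\Xi(t)|\ge\rho/2$.

For fixed $t$, $\Xi(t)$ is the terminal value of a martingale with jumps at most $C\Gamma/V$. By (2.1), its predictable quadratic variation is at most $\Gamma^C/V$. Bernstein's inequality gives
$$P(|\Xi(t)|\ge\rho/8)\le C\exp(-\Gamma^{-C}V\rho^2).$$

Divide $[0,1]$ into $e^{CL}$ equal cells, so short that on each cell $\int|DF(x)|\le1/2$ and the number $n_i$ of jumps is dominated by a Poisson variable of mean $1$. Since $d\Xi=DF(x)\Xi\,dt+V^{-1}\sum_k\nu_k\,dM_k$, on the cell beginning at $t_i$ we have
$$\sup|\Xi|\le2|\Xi(t_i)|+C(1+n_i)/V.$$
Also $P(n_i\ge cV\rho)\le Ce^{-cV\rho}$. A union bound over the cells completes the proof. ∎

## 4. Weak error analysis

The exact algorithm needs the moments of $X(1)$ to high precision.

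**Theorem 4.1.** *Given a multi-index $\alpha$ and an integer $b$, a deterministic algorithm computes $\mathbb EX(1)^\alpha$ to within $2^{-b}$ in time polynomial in $\ell$, $\Gamma$, $|\alpha|$ and $b$.*

The proof rests on an analytic approximate solution of the backward equation. We construct it with extra complex parameters $\theta$ and $\chi_k$, where $|\chi_k|\le2$. The first gives analyticity in time, and the others are used in Section 5. Define
$$\mathcal G_sw(z)=(1+\theta)\sum_kV\kappa_k\Big\{\lambda_k^V(z)\big[(1+\chi_k)w(z+\nu_k/V)-w(z)\big]-\chi_k\lambda_k(x(s))w(z)\Big\}.$$
When all the parameters vanish, $\mathcal G_s=\mathcal A$.

**Lemma 4.2.** *Let $t_0\in[0,1)$, $\rho\le r$ and an integer $N\ge1$ satisfy*
$$V\rho^2\ge\Gamma^CN^2,\qquad|\theta|\le\Gamma^{-C}\rho,\qquad(1-t_0)V\rho\sum_k\kappa_k|\chi_k|\le\Gamma^{-C}.\tag{4.1}$$
*Let $f$ be a polynomial with $|f|\le1$ on the complex ball $|z-x(1)|\le\rho$. Then there is a function $w(s,z)$, defined for $t_0\le s\le1$ and $|z-x(s)|<\rho/(8\Gamma)$, which is $C^1$ in $s$ and holomorphic in $z$, and which satisfies $w(1,\cdot)=f$, $|w|\le2$ and*
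$$|\partial_sw+\mathcal G_sw|\le e^{CL}2^{-N}\qquad\text{for }|z-x(s)|\le\rho/(16\Gamma).\tag{4.2}$$

*Proof.* For $\varrho\le\rho$ define the tube
$$\Omega_s(\varrho)=\{z\in\mathbb C^d:|\varphi_{t-s}(z)-x(t)|<\varrho\text{ for all }t\in[s,1]\}.$$
Let $\|\cdot\|_{s,\varrho}$ be the supremum norm on it. The flow maps $\Omega_s(\varrho)$ into $\Omega_t(\varrho)$. By (3.3), $\Omega_s(\rho/2)$ contains the ball of radius $\rho/(8\Gamma)$ about $x(s)$.

Put $\delta=\rho/(6N)$, and let $\varrho+\delta\le\rho$. Applying (3.2) up to a first exit time shows that every point within $\delta/(2\Gamma)$ of $\Omega_s(\varrho)$ lies in $\Omega_s(\varrho+\delta)$. In particular, this applies to shifts by $\nu_k/V$. Cauchy's estimate gives
$$\|\nabla w\|_{s,\varrho}\le C\Gamma\delta^{-1}\|w\|_{s,\varrho+\delta}.\tag{4.3}$$

Write $\partial_k=\nu_k\cdot\nabla$ and $\mathcal G_s=(1+\theta)F\cdot\nabla+\mathcal H_s$. Then
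$$\begin{aligned}\frac{\mathcal H_sw(z)}{1+\theta}={}&\sum_k\kappa_k\Big[\lambda_k^V(z)\int_0^1\partial_kw(z+u\nu_k/V)\,du-\lambda_k(z)\partial_kw(z)\Big]\\&+\sum_kV\kappa_k\chi_k\big[\lambda_k^V(z)w(z+\nu_k/V)-\lambda_k(x(s))w(z)\big].\end{aligned}$$
Using (4.3) and $1/(V\delta)\le\rho$, we obtain
$$\|\mathcal H_sw\|_{s,\varrho}\le\frac{\Gamma^C}{V\delta}\sum_k\kappa_k\|\partial_kw\|_{s,\varrho+2\delta}+\Gamma^CV\rho\sum_k\kappa_k|\chi_k|\,\|w\|_{s,\varrho+2\delta}.\tag{4.4}$$
In the first sum each $\kappa_k$ multiplies a derivative in its own direction $\nu_k$. This is the combination that (3.4) controls.

Define
$$w_0(s,z)=f(\varphi_{1-s}(z)),\qquad w_{n+1}(s,z)=\int_s^1(\mathcal H_tw_n)(t,\varphi_{t-s}(z))\,dt.\tag{4.5}$$
Put $\varrho_n=\rho-3n\delta$, $J_0=1$ and $J_{n+1}=\int_{t_0}^1\|\mathcal H_sw_n\|_{s,\varrho_{n+1}}\,ds$. By the invariance of the tubes, $w_n$ is defined on $\Omega_s(\varrho_n)$ and $\|w_n\|_{s,\varrho_n}\le J_n$.

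For $n\ge1$, the chain rule, (3.4) and (4.3) give
$$\sum_k\kappa_k\|\partial_kw_n\|_{s,\varrho_n-\delta}\le\frac{C\Gamma}{\delta}\int_s^1S(t,s)\|\mathcal H_tw_{n-1}\|_{t,\varrho_n}\,dt.$$
For $n=0$ the bound is $C\Gamma\delta^{-1}S(1,s)$. In both cases the integral over $s$ is at most $C\Gamma^2J_n/\delta$. Hence (4.4) and (4.1) yield
$$J_{n+1}\le\Gamma^C\Big(\frac1{V\delta^2}+(1-t_0)V\rho\sum_k\kappa_k|\chi_k|\Big)J_n\le\frac12J_n.$$

Take $w=w_0+\dots+w_{N-1}$. Then $|w|\le2$, and the sum telescopes to give $\partial_sw+\mathcal G_sw=\mathcal H_sw_{N-1}$ on $\Omega_s(\rho/2)$. By (4.3) and (4.4), the right side is at most $e^{CL}J_{N-1}$. ∎

*Proof of Theorem 4.1.* Let $f(z)=\Gamma^{-C|\alpha|}z^\alpha$, so that $|f|\le1$ on the state space and on the complex unit ball about $x(1)$. Take $N=\lceil C(b+(1+|\alpha|)L)\rceil$. If $V<\Gamma^CN^2$, use Lemma 2.2. Otherwise let $w$ be given by Lemma 4.2 with $\rho=r$, $t_0=0$, $\theta=0$ and $\chi=0$.

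*Analyticity in time.* Let $w^\theta$ be the function obtained with the parameter $\theta$ and $\chi=0$. By (4.5), it is jointly holomorphic in $(\theta,z)$. For real $\theta$, a change of variables in (4.5) shows that $w^\theta(s,z)=w(t,z)$, where $1-t=(1+\theta)(1-s)$. Consequently there is an $\eta=\Gamma^{-C}$ such that, for each $s<1$, $w$ extends to a holomorphic function bounded by $2$ on the polydisk
$$|t-s|\le8\eta(1-s),\qquad|z-x(s)|_\infty\le8\eta.\tag{4.6}$$
We take $\eta$ so small that (4.2) holds for $|z-x(s)|_\infty\le8\eta$.

*A linear program.* Put $h=2^{-N}$. Choose dyadic points $h=s_0<\dots<s_J=1-h$ such that $s_{j+1}-s_j\le\eta(1-s_j)$ and $x$ varies by at most $\eta/4$ on $I_j=[s_j,s_{j+1}]$. By (3.5), a mesh graded geometrically toward both ends achieves this with $J\le\Gamma^CN$.

Suppose for now that we know rational points $a_j$ with $|a_j-x(s_j)|\le\eta/4$. Let $B_j(u)$ be the real cube with center $a_j$ and half-width $u$. With $\epsilon=e^{CL}2^{-N}$ and $q_J=f$, we seek polynomials $q_0(s,z),\dots,q_{J-1}(s,z)$ of degree at most $m=CN$ such that
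$$\begin{aligned}|q_j|&\le3&&\text{on }I_j\times B_j(2\eta),\\|\partial_sq_j+\mathcal Aq_j|&\le\epsilon&&\text{on }I_j\times B_j(\eta),\\|q_j-q_{j+1}|&\le\epsilon&&\text{on }\{s_{j+1}\}\times B_j(\eta).\end{aligned}\tag{4.7}$$

The Taylor polynomials of $w$ at $(s_j,x(s_j))$ satisfy these conditions. Indeed, on the polydisk (4.6) with radii halved they differ from $w$ by at most $2^{1-m}$. On $I_j$ their time derivatives differ from that of $w$ by at most $C2^{-m}/(\eta h)$. Now use (4.2), together with its consequence $|w(1-h,\cdot)-f|\le e^{CL}h$.

By Markov's inequality for polynomials, the supremum of a polynomial of degree $O(m)$ on a box is at most twice its maximum over a regular grid with $Cm^2$ points per side. Imposing (4.7) on such grids gives a feasible rational linear program of polynomial size. We can therefore find, in polynomial time, polynomials that satisfy (4.7) with the right sides doubled.

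*Any solution gives the moment.* By Theorem 3.2, $P(\Delta\ge\eta/2)\le2^{-N}$. A jump occurs in $[0,h]\cup[1-h,1]$ with probability at most $\epsilon$. While $|X-x|<\eta/2$ on $I_j$, the state lies in $B_j(\eta)$ and its possible successors lie in $B_j(2\eta)$. Apply Dynkin's formula on each $I_j$, stopping when $|X-x|\ge\eta/2$, and sum over $j$. This gives
$$|\mathbb Ef(X(1))-q_0(h,x_0)|\le CJ\epsilon,$$
which is the required accuracy by the choice of $N$.

*Finding the centers.* By (3.5), there is a geometric sequence $h=t_1<t_2<\dots$ of at most $\Gamma^CN$ times, ending at $1$, between consecutive terms of which $x$ varies by at most $\eta/8$. On $[0,t_1]$, $x$ is within $\eta/8$ of $x_0$. Suppose that $x(t_1),\dots,x(t_i)$ are known to within $\eta/8$. Then $x$ is known to within $\eta/4$ on $[0,t_{i+1}]$.

Condition (2.1) passes to shorter horizons. The procedure above therefore computes $\mathbb EX(t_{i+1})$ to within $\eta/16$. By Theorem 3.2, this mean is within $\eta/16$ of $x(t_{i+1})$. Induction supplies all the centers. ∎

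## 5. Error analysis in total variation

We now also assume nondegeneracy. To recover the law of $X(1)$ from its moments, we need to know that it has no structure on scales much finer than its width.

**Theorem 5.1.** *Let $N\ge L$ and $\omega\in\mathbb R^d$. If*
$$\max_kV\min(\kappa_k,1)\,|e^{i\omega\cdot\nu_k}-1|^2\ge(\Gamma N)^C,\tag{5.1}$$
*then $|\mathbb Ee^{iV\omega\cdot X(1)}|\le2^{-N}$.*

*Proof.* Let $p$ be a large constant, to be chosen last. No other constant in this proof depends on it. Put $\Lambda_j=(\Gamma N)^{p^j}$, and take the right side of (5.1) to be $\Lambda_{K+1}^2$.

The $K$ numbers $\sqrt V|e^{i\omega\cdot\nu_k}-1|$ miss one of the intervals $(\Lambda_j,\Lambda_{j+1})$, $0\le j\le K$. Write that interval as $(B,B^p)$. Then $\Gamma,L,N\le B$, and (5.1) implies $V\ge B^{2p}/4$. Call $k$ *resonant* if its number is at most $B$.

*Removing the resonant reactions.* For resonant $k$, write $\omega\cdot\nu_k\in2\pi\mathbb Z+\epsilon_k$ with $|\epsilon_k|\le CB/\sqrt V$. Take an integer relation $\sum n_k\nu_k=0$ from a fixed basis of the relations among the resonant vectors. The number $\sum n_k\epsilon_k$ lies in $2\pi\mathbb Z$ and is small, so it is zero. Hence there is a vector $q$ with $|q|\le CB/\sqrt V$ and $q\cdot\nu_k=\epsilon_k$ for all resonant $k$.

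Put $\omega'=\omega-q$ and $\chi_k=e^{i\omega'\cdot\nu_k}-1$. For resonant $k$ we have $\chi_k=0$. For the others,
$$|\chi_k|\ge\tfrac12|e^{i\omega\cdot\nu_k}-1|\ge\frac{B^p}{2\sqrt V}.\tag{5.2}$$

Let $\xi(z)=Vq\cdot(z-x(1))$ and $f=\sum_{j<m}(i\xi)^j/j!$. For real $\xi$,
$$\Big|e^{i\xi}-\sum_{j<m}\frac{(i\xi)^j}{j!}\Big|\le\frac{|\xi|^m}{m!}\le2^{-m}e^{2|\xi|}.\tag{5.3}$$
By (3.6), the choice $m=\lceil B^C\rceil$ makes the expectation of this error at $X(1)$ at most $2^{-N-1}$. It remains to bound $\mathbb E[e^{iV\omega'\cdot X(1)}f(X(1))]$. Let $\|f\|$ be the supremum of $|f|$ over the state space and the complex unit ball about $x(1)$. Then $\|f\|\le e^{CLm}\le\exp(B^C)$.

*Decay over a final time window.* Choose an integer $N'\le B^C$ so large that $e^{CL}2^{-N'}\|f\|\le2^{-N-1}$. Choose $\rho=B^C/\sqrt V$ so large that the first condition in (4.1) holds for $N'$ and
$$P(\Delta\ge\rho/(16\Gamma))\le2^{-N'}.$$
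Define $h$ by
$$h\sum_kV\kappa_k|\chi_k|^2=4\Gamma N'.$$
By (5.1) and (5.2),
$$h\le16\Gamma N'B^{-2p},\qquad hV\rho\sum_k\kappa_k|\chi_k|\le8\Gamma N'\rho\sqrt V\,B^{-p}.$$
For large $p$, Lemma 4.2 therefore applies to $f/\|f\|$ with $t_0=1-h$, $\theta=0$ and $N'$ in place of $N$. Moreover, (3.5) and nondegeneracy give $\lambda_k(x(s))\ge1/(2\Gamma)$ on $[1-h,1]$.

With $w$ from the lemma, put
$$u(s,z)=\exp\Big(iV\omega'\cdot z+\int_s^1\sum_kV\kappa_k\chi_k\lambda_k(x(t))\,dt\Big)\,w(s,z).$$
Then $(\partial_s+\mathcal A)u$ is the same exponential times $(\partial_s+\mathcal G_s)w$. Since $\operatorname{Re}\chi_k=-|\chi_k|^2/2$, for real $z$ the exponential has modulus at most $1$. At $s=1-h$ its modulus is at most $e^{-N'}$.

Apply Dynkin's formula on $[1-h,1]$, stopping when $|X-x|\ge\rho/(16\Gamma)$. We obtain
$$\big|\mathbb E[e^{iV\omega'\cdot X(1)}f(X(1))]\big|\le e^{CL}2^{-N'}\|f\|\le2^{-N-1}.\qquad∎$$

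A first consequence is that a single Gaussian leap over the whole interval is accurate in total variation. Use a basis of the lattice generated by the $\nu_k$ to identify that lattice with $\mathbb Z^n$ and its span with $\mathbb R^n$. Let $Z=V(X(1)-x_0)$. Let $g$ be the Gaussian density on $\mathbb R^n$ with mean $V(x(1)-x_0)$ and covariance $V\Sigma$, where
$$\Sigma=\sum_k\kappa_k\int_0^1\lambda_k(x(s))\,\Psi(1,s)\nu_k\,(\Psi(1,s)\nu_k)^T\,ds.$$

**Theorem 5.2.** *If $\kappa_k\ge1$ for all $k$ and $V\ge(\Gamma L)^C$, then $\Sigma$ is nonsingular and*
$$\sum_{z\in\mathbb Z^n}|P(Z=z)-g(z)|\le\frac{(\Gamma L)^C}{\sqrt V}.$$

*Proof.* Take $N=CL$ and then $\Lambda=(\Gamma N)^C$. Each basis vector is an integer combination of the $\nu_k$. Theorem 5.1 therefore gives $|\mathbb Ee^{i\omega\cdot Z}|\le2^{-N}$ for $\omega\in[-\pi,\pi]^n$ with $|\omega|\ge\Lambda/\sqrt V$.

For $|\omega|\le\Lambda^2/\sqrt V$, use the notation of (3.7) with $\rho=\Lambda/\sqrt V$. Put $a_k(s)=\omega\cdot\Psi(1,s)\nu_k$ and
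$$\mathcal E(t)=\exp\Big(i\sum_k\int_0^ta_k\,dM_k-\frac V2\sum_k\kappa_k\int_t^1\lambda_k(x(s))a_k^2\,ds\Big).$$
Then $|\mathcal E|\le1$. Before $\tau$, the modulus of its drift is at most
$$\sum_kV\kappa_k\Big|\lambda^V_k(X)(e^{ia_k}-1-ia_k)+\tfrac12\lambda_k(x)a_k^2\Big|\le\frac{\Lambda^C}{\sqrt V}\sum_k\kappa_k|\Psi(1,s)\nu_k|.$$
By (2.1), (3.6) and (3.7), the characteristic functions of $Z$ and $g$ differ by at most $\Lambda^C/\sqrt V$ in this range.

At $|\omega|=\Lambda/\sqrt V$ both estimates apply, so $\exp(-V\omega\cdot\Sigma\omega/2)\le1/2$. Thus $\Sigma\ge\Lambda^{-2}I$, while (2.1) gives $\Sigma\le\Gamma^CI$. Fourier inversion now yields
$$\sup_z|P(Z=z)-g(z)|\le\Lambda^CV^{-(n+1)/2}.$$
Sum this over the points within $\Lambda\sqrt V$ of the mean. The remaining points contribute $O(1/V)$, by (3.6) and the bounds on $\Sigma$. ∎

## 6. Exact simulation

**Theorem 6.1.** *For each fixed network there is an algorithm with the following property. Given $V$, $\Gamma$ and nondegenerate $\Gamma$-conditioned data $(x_0,\kappa,T)$, it returns a random vector with exactly the law of $X(T)$, for the chain of Section 2.2. Its expected number of bit operations is at most $(\Gamma\ell)^C$.*

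We first choose coordinates that separate out the reactions that are slow on the horizon $T=1$. For each $k$ with $\kappa_k<1$, add a species that counts the occurrences of reaction $k$ and takes part in nothing else. Hats will refer to this enlarged network, for which there are only finitely many possibilities.

The new coordinates of $\hat\Psi(t,s)(v,v')$ are
$$v'_k+\kappa_k\int_s^t\nabla\lambda_k(x(u))\cdot\Psi(u,s)v\,du.$$
By Fubini's theorem, the enlarged data are $\hat\Gamma$-conditioned and nondegenerate with $\hat\Gamma=\Gamma^C$. Let each counter stop increasing when its concentration reaches $2\hat\Gamma$. This does not affect the original coordinates, and $\hat X$ has properties (i) and (ii). It suffices to sample $\hat X(1)$.

Choose a basis $b_1,\dots,b_n$ of the lattice generated by the $\hat\nu_k$, together with widths $\sigma_i$, as follows.

- Include each $\hat\nu_k$ with $\kappa_k<1$, and give it the width $\sigma_i=\sqrt{V\kappa_k}$.
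- Add a basis of the lattice generated by the remaining $\hat\nu_k$, and give these vectors the width $\sigma_i=\sqrt V$.

Fix a rational matrix $\Pi$ that maps $b_i$ to the $i$th unit vector, and whose rows of the first kind read off the counters. Put
$$Z=V\Pi(\hat X(1)-\hat x(0)),\qquad\mu=V\Pi(\hat x(1)-\hat x(0)).$$
We identify $z\in\mathbb Z^n$ with the point $\hat x(0)+V^{-1}\sum_iz_ib_i$, and write $p(z)$ for the probability that $\hat X(1)$ equals this point.

**Lemma 6.2.** *Let $N\ge L$ and $\Lambda=(\Gamma N)^C$, and suppose that $V\ge\Lambda$. In time polynomial in $\ell$, $\Gamma$ and $N$, one can*

*(a) find a box $\mathcal B\subset\mathbb Z^n$ with $|\mathcal B|\le V^C$ and $p(\mathcal B)\ge1-2^{-N}$;*

*(b) compute any lexicographic partial sum of $p$ on $\mathcal B$ to within $V^C2^{-N}$.*

*Proof.* We claim that, for $0\le u\le2\pi n$,
$$\mathbb Ee^{u|Z_i-\mu_i|}\le\exp(CL+\Gamma^C\sigma_i^2u^2).\tag{6.1}$$
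If $\sigma_i=\sqrt V$, this follows from (3.6). Otherwise $Z_i$ is the terminal value of a counting process with intensity at most $\Gamma^C\sigma_i^2$. Its martingale part $M$ satisfies $\mathbb Ee^{\pm2uM}\le\exp(\Gamma^C\sigma_i^2u^2)$. Its compensator differs from $\mu_i$ by at most $\Gamma^C\kappa_k(V\hat\Delta+1)$. Since $V\kappa_k^2\le\sigma_i^2$, the claim follows from (3.6) and the Cauchy–Schwarz inequality.

Use Theorem 4.1 to find integers $\bar z_i$ within $1$ of $\mathbb EZ_i$. Let $\mathcal B$ have center $\bar z$ and integer half-widths between $(1+\sigma_i)\Lambda$ and $2(1+\sigma_i)\Lambda$. Taking $u=1/(1+\sigma_i)$ in (6.1) shows that $|\bar z_i-\mu_i|\le(1+\sigma_i)\Gamma^CL$. It also shows that $Z$ lies in the convex hull of $\mathcal B$ with probability at least $1-2^{-N-1}$. The chain stays on the lattice unless a counter stops, and that event requires $\hat\Delta\ge1$. Together with (3.6), this proves (a).

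Expand $p$ in its discrete Fourier series on $\mathcal B$, with frequencies $\omega\in(-\pi,\pi]^n$. Each coefficient $\sum_{z\in\mathcal B}p(z)e^{i\omega\cdot z}$ is within $2^{-N}$ of $\mathbb Ee^{i\omega\cdot Z}$. By the choice of basis,
$$\max_kV\min(\kappa_k,1)\,|e^{i\omega\cdot\Pi\hat\nu_k}-1|^2\ge c\max_i\sigma_i^2\omega_i^2.$$
Theorem 5.1 shows that the coefficient is at most $2^{1-N}$ unless $\sigma_i|\omega_i|\le\Lambda$ for all $i$. At most $(C\Lambda^2)^n$ frequencies satisfy this last condition.

For each of them put $\xi=\omega\cdot(Z-\bar z)$. Hölder's inequality and (6.1) give $\mathbb Ee^{2|\xi|}\le\exp(\Lambda^C)$. By (5.3), $\mathbb Ee^{i\xi}$ is within $2^{-N}$ of the expectation of a polynomial in $\hat X(1)$. That polynomial has degree at most $\Lambda^C$ and coefficients at most $\exp(\Lambda^C)$. Theorem 4.1 computes its expectation in polynomial time.

We thus have a trigonometric polynomial with at most $\Lambda^C$ terms that differs from $p$ by at most $C2^{-N}$ on $\mathcal B$. A lexicographic initial segment of $\mathcal B$ is a union of at most $n$ boxes. The sum of each term over a box is a product of geometric series, and this proves (b). ∎

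Take $N=\lceil C_0L\rceil$, where $C_0$ is chosen below. Order the states of $\hat X$. When $V\ge\Lambda$, list the points of $\mathcal B$ first, in lexicographic order, including any of probability zero. Let $G$ be the distribution function of $\hat X(1)$ in this order.

**Algorithm 1.** Let $U$ be uniform on $[0,1]$, with its digits generated as needed.

1. If $V\ge\Lambda$, search for $G^{-1}(U)$ in $\mathcal B$ by bisection, using Lemma 6.2 and $N$ digits of $U$. If the error bounds decide every comparison and place $G^{-1}(U)$ in $\mathcal B$, return it.
2. If nothing has been returned, then for $b=N,2N,4N,\dots$ compute all values of $G$ to $b$ digits by Lemma 2.2. Return $G^{-1}(U)$ as soon as these values and $b$ digits of $U$ determine it.

*Proof of Theorem 6.1.* The algorithm returns $G^{-1}(U)$ almost surely, so it is exact.

The round of step 2 with precision $b$ costs at most $(\Gamma V\ell b)^C$. For $b>N$, it is reached only if $U$ is within $C2^{-b/2}$ of a value of $G$. This has probability at most $(\Gamma V)^C2^{-b/2}$. If $V<\Lambda$, the expected cost is therefore at most $(\Gamma\ell)^C$.

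If $V\ge\Lambda$, step 1 costs at most $(\Gamma\ell)^C$. It fails only if $U>p(\mathcal B)$ or $U$ is within $V^C2^{-N}$ of a value of $G$ on $\mathcal B$. This has probability at most $V^C2^{-N}$. The expected cost of step 2 is thus at most
$$(\Gamma V\ell)^C\sum_{b=N,2N,4N,\dots}b^C2^{-b/2},$$
where $C$ does not depend on $C_0$. Since $\Gamma V\le e^L$, this is at most $(\Gamma\ell)^C$ when $C_0$ is large. ∎

**Remark.** The algorithm can be restarted from its own output. If a long interval is divided into unit steps, the cost is linear in the number of steps for as long as the data of each step remain $\Gamma$-conditioned and nondegenerate.

## 7. Examples

**Example 7.1.** The standard test problem for stiff tau-leaping [22] is
$$S_1\to\varnothing,\qquad2S_1\rightleftharpoons S_2,\qquad S_2\to S_3.$$
Give the reversible pair the rate constants $a/\varepsilon$ and $b/\varepsilon$. Fix the other rate constants, the horizon $T$, and an initial state with $x_1+2x_2>0$.

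The space $H$ is spanned by $(-2,1,0)$, and the eigenvalue of $DF^f$ on it is $-4ax_1-b<0$. In the reduced equation $x_1+2x_2$ decays at most exponentially, so $\bar x_1$ and $\bar x_2$ stay positive. Theorem 2.4 therefore applies. The chain makes of order $V/\varepsilon$ jumps, while Theorem 6.1 samples $X(T)$ exactly at a cost polynomial in $\log V$ and $\log(1/\varepsilon)$, for integer $1/\varepsilon$. No relation between $V$ and $\varepsilon$ is required.

**Example 7.2.** Let the whole network be complex balanced at $x^*\in[1/R,R]^d$, and suppose that $\Phi(x_0)\le\frac12\min_ix_i^*$. By (2.4), $\Phi(x(t))$ is nonincreasing, so $x_i(t)/x_i^*\in[1/6,3]$ for all $t$.

Theorem 2.3, with $\kappa^s=0$, gives a single $\Gamma$ for all such rate constants and all $T$. The state can thus be sampled exactly in time polynomial in the length of the input alone. This holds at every stage of relaxation, however many time scales are present.

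**Example 7.3.** The conditioning hypothesis cannot simply be removed, even under detailed balance. We use the counter machine construction of Soloveichik, Cook, Winfree and Bruck [23].

Fix a counter machine that decides a PSPACE-complete language. On inputs of length $n$, it can be arranged to take at most $M=2^{n^{O(1)}}$ steps and to keep its counters below $M$ [19]. Use a species $Q_i$ for each instruction and a species $C_j$ for each counter. Start with one instruction molecule and the initial counter values.

An increment is a reaction $Q_i\to Q_{i'}+C_j$ with rate $1$. A decrement with a zero test is a pair of reactions
$$Q_i+C_j\to Q_{i'},\qquad Q_i\to Q_{i''},$$
with rate $100M$ per pair of molecules and rate $1$, respectively. Take $T=100M$ and $V=dM$, where $d$ counts all species.

Give each reaction its own waste product, and add the reverse reactions with rate constants $1/(100KVT)$. The forward reaction vectors are now linearly independent, so detailed balance holds. A correct run keeps $|X|\le1$ and never reaches the cutoff. A reverse reaction, a wrong zero test and a failure to halt by time $T$ each spoil the run with probability at most $1/100$.

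For this fixed network, a sampler running in expected time polynomial in $\ell$ would imply $\mathrm{BPP}=\mathrm{PSPACE}$. An algorithm as in Theorem 4.1, valid without (2.1), would imply $\mathrm P=\mathrm{PSPACE}$.

## References

[1] Anderson, D. F., Ganguly, A. and Kurtz, T. G. (2011). Error analysis of tau-leap simulation methods. *Ann. Appl. Probab.* **21** 2226–2262.

[2] Anderson, D. F., Higham, D. J. and Sun, Y. (2018). Computational complexity analysis for Monte Carlo approximations of classically scaled population processes. *Multiscale Model. Simul.* **16**.

[3] Anderson, D. F. and Koyama, M. (2012). Weak error analysis of numerical methods for stochastic models of population processes. *Multiscale Model. Simul.* **10**.

[4] Angenent, S. B. (1990). Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh Sect. A* **115**.

[5] Berenbrink, P., Hammer, D., Kaaser, D., Meyer, U., Penschuck, M. and Tran, H. (2020). Simulating population protocols in sub-constant time per interaction. arXiv:2005.03584.

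[6] Cao, Y., Gillespie, D. T. and Petzold, L. R. (2005). The slow-scale stochastic simulation algorithm. *J. Chem. Phys.* **122**.

[7] Devroye, L. (1986). *Non-Uniform Random Variate Generation*. Springer.

[8] Diakonikolas, I., Kane, D. M. and Stewart, A. (2016). The Fourier transform of Poisson multinomial distributions and its algorithmic applications. *Proc. 48th ACM STOC*.

[9] E, W., Liu, D. and Vanden-Eijnden, E. (2007). Nested stochastic simulation algorithms for chemical kinetic systems with multiple time scales. *J. Comput. Phys.* **221**.

[10] Flatto, L. and Levinson, N. (1955). Periodic solutions of singularly perturbed systems. *J. Rational Mech. Anal.* **4**.

[11] Gillespie, D. T. (1977). Exact stochastic simulation of coupled chemical reactions. *J. Phys. Chem.* **81**.

[12] Gillespie, D. T. (2001). Approximate accelerated stochastic simulation of chemically reacting systems. *J. Chem. Phys.* **115**.

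[13] Horn, F. and Jackson, R. (1972). General mass action kinetics. *Arch. Rational Mech. Anal.* **47**.

[14] Ingalls, B. P. and Sauro, H. M. (2003). Sensitivity analysis of stoichiometric networks: An extension of metabolic control analysis to non-steady state trajectories. *J. Theoret. Biol.* **222**.

[15] Kang, H.-W. and Kurtz, T. G. (2013). Separation of time-scales and model reduction for stochastic reaction networks. *Ann. Appl. Probab.* **23**.

[16] Kang, H.-W., Kurtz, T. G. and Popovic, L. (2014). Central limit theorems and diffusion approximations for multiscale Markov chain models. *Ann. Appl. Probab.* **24**.

[17] Kurtz, T. G. (1978). Strong approximation theorems for density dependent Markov chains. *Stochastic Process. Appl.* **6**.

[18] Li, T., Abdulle, A. and E, W. (2008). Effectiveness of implicit methods for stiff stochastic differential equations. *Commun. Comput. Phys.* **3**.

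[19] Minsky, M. L. (1967). *Computation: Finite and Infinite Machines*. Prentice-Hall.

[20] Neishtadt, A. I. (1984). The separation of motions in systems with rapidly rotating phase. *J. Appl. Math. Mech.* **48**.

[21] Petrack, J. and Doty, D. (2025). Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction. arXiv:2508.04079.

[22] Rathinam, M., Petzold, L. R., Cao, Y. and Gillespie, D. T. (2003). Stiffness in stochastic chemically reacting systems: The implicit tau-leaping method. *J. Chem. Phys.* **119**.

[23] Soloveichik, D., Cook, M., Winfree, E. and Bruck, J. (2008). Computation with finite stochastic chemical reaction networks. *Nat. Comput.* **7**.

[24] Thomas, P., Straube, A. V. and Grima, R. (2012). The slow-scale linear noise approximation: An accurate, reduced stochastic description of biochemical networks under timescale separation conditions. *BMC Syst. Biol.* **6**.

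[25] van Kampen, N. G. (1961). A power series expansion of the master equation. *Canad. J. Phys.* **39**.

[26] Vasil'eva, A. B., Butuzov, V. F. and Kalachev, L. V. (1995). *The Boundary Function Method for Singular Perturbation Problems*. SIAM.
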